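# The degrees of freedom of the 2×2×2 MIMO interference network with arbitrary ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Krishnamurthy and Jafar proved a rank-matching outer bound on the degrees of freedom (DoF) of the 2×2×2 MIMO interference network. They showed that, together with the cut-set bounds, it is tight for symmetric networks with generic time-varying channels, and they left the general case open. We determine the whole DoF region for all antenna numbers and all eight channel ranks, for generic channels, whether constant or time-varying. We also strengthen their outer bound. For square networks it is the first of an infinite sequence of bounds. Outside a fixed null set of cross-ratios, this sequence decides exactly when full DoF is achievable.

## 1. Model, prior work and results

### Model

Throughout, $i,j\in\{1,2\}$ and $\bar i=3-i$. Source $i$ has $M_i$ antennas and a message $W_i$ for destination $i$, which has $M_i'$ antennas. Relay $j$ has $N_j$ receive and $N_j'$ transmit antennas. The sources send $x=(x_1,x_2)$ and the relays send $v=(v_1,v_2)$. Relay $j$ and destination $i$ receive, respectively,
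$$y_j=A_jx+z_j,\qquad y_i'=B_iv+z_i',$$
where $A_j=[A_{j1}\ A_{j2}]$ and $B_i=[B_{i1}\ B_{i2}]$. The noises are independent standard complex Gaussians. Relays are causal and full duplex, every transmitter has average power at most $P$, and all nodes know all channels.

The *DoF region* is the closure of the set of $(d_1,d_2)$ for which rates $d_i\log P+o(\log P)$ are achievable.

The ranks $a_{ji}=\operatorname{rank}A_{ji}$ and $b_{ij}=\operatorname{rank}B_{ij}$ are fixed. As in [1], the matrices may vary with time, provided their nonzero singular values stay bounded away from $0$ and $\infty$. The effective antenna numbers are
$$m_i=\min(M_i,a_{1i}+a_{2i}),\qquad n_j=\min(N_j,a_{j1}+a_{j2}),$$
$$p_j=\min(N_j',b_{1j}+b_{2j}),\qquad q_i=\min(M_i',b_{i1}+b_{i2}).$$

"Almost every" refers to the volume measure on the manifold of matrices with the given ranks. Equivalently, write each rank-$r$ matrix as $FG$ with inner dimension $r$, and use Lebesgue measure on the factors. The null sets agree because multiplication of full-rank factors is a surjective submersion.

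Let $\mathcal D$ be the set of $(d_1,d_2)\ge0$ such that, for all $i,j$,
$$d_i\le\min(m_i,\ q_i,\ a_{ji}+b_{i\bar j}),\tag{1}$$
$$d_1+d_2\le\min(n_1,p_1)+\min(n_2,p_2),\tag{2}$$
$$d_1+d_2\le m_i+n_j-a_{ji}+b_{\bar i\bar j},\tag{3}$$
$$d_1+d_2\le p_{\bar j}+q_{\bar i}-b_{\bar i\bar j}+a_{ji}.\tag{4}$$

### Prior work

Inequalities (1) and (2) are cut-set bounds. Inequalities (3) and (4) are the rank-matching bound, the main theorem of Sun, Krishnamurthy and Jafar [1]. Shomorony and Avestimehr [2] independently found similar bounds, and used them to characterize full DoF for generic single-antenna $K\times K\times K$ networks.

Achievability of $\mathcal D$ was known in the following cases.

- **Full-rank channels.** Gou, Jafar, Wang, Jeon and Chung [3] settled the single-antenna case by aligned interference neutralization. Vaze and Varanasi [4] treated arbitrary antenna numbers. Wu, Yang and Xiong [5] came within one DoF of the cut-set bound by linear schemes without symbol extension.
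- **Symmetric rank-deficient channels.** In [1], all nodes have $M$ antennas, the four ranks within each hop are equal, and the channels are generic and time-varying.

For arbitrary parameters, [1] calls tightness "a difficult question to answer in full generality" and says that the bounds "appear to be the best possible". I know of no later resolution.

### New results

**Theorem 1.** Fix any antenna numbers and any ranks.

**(a)** For almost every constant channel, the DoF region is $\mathcal D$.

**(b)** If the channels are i.i.d. in time with an absolutely continuous law, the DoF region is almost surely $\mathcal D$, and linear schemes achieve it.

**(c)** Let $(d_1,d_2)\in\mathcal D$ be an integer point. For almost every channel, a linear scheme using each hop once delivers $d_1$ and $\max(d_2-1,0)$ interference-free streams.

For example, if all effective antenna numbers equal $M$, the generic sum-DoF is
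$$\min\Big\{2M-\max_{i,j}|a_{ji}-b_{\bar i\bar j}|,\ \ \sum_i\min(M,\ a_{1i}+b_{i2},\ a_{2i}+b_{i1})\Big\}.$$

The second result concerns individual channels, generic or not. A *hop* is a $2\times2$ block matrix $H=(H_{ji})$. Blocks may be empty. For an invertible hop we make two definitions.

- A *word of length $k$* is a product $\phi(H)$ of $k$ factors that alternate between $H_{ji}$ and $(H^{-1})_{ij}$, for one fixed pair $(i,j)$, starting with either factor. The *rank profile* of $H$ is the list of the ranks of all words.
- The *cross-ratios* of $H$ are the nonzero roots, with multiplicity, of
$$\chi_H(s)=\det\begin{pmatrix}H_{11}&H_{12}\\ sH_{21}&H_{22}\end{pmatrix}.$$

Call the network *square* if $M_i=M_i'$, $N_j=N_j'$ and $M_1+M_2=N_1+N_2=:D$.

**Theorem 2.** Consider a square network with constant invertible hops $A$ and $B$.

**(a)** For every word $\phi$ of length $k\ge1$,
$$d_1+d_2\le D-\frac{|\operatorname{rank}\phi(A)-\operatorname{rank}\phi(B^{-1})|}{2k-1}.$$

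**(b)** There is a null set $\mathcal N_0\subset\mathbb C$, independent of the network, with the following property. If no cross-ratio of $A$ or $B^{-1}$ lies in $\mathcal N_0$, then the sum-DoF equals $D$ if and only if $A$ and $B^{-1}$ have the same rank profile.

An invertible hop $H$ maps $\ker H_{\bar ji}$ bijectively onto $\ker(H^{-1})_{\bar ij}$. This gives the classical nullity theorem,
$$\dim\ker H_{\bar ji}=\dim\ker(H^{-1})_{\bar ij}.\tag{5}$$
By (5), the case $k=1$ of Theorem 2(a) is exactly the bound of [1] for these networks. Longer words give strictly more.

**Example.** Give every node two antennas. With $E=\operatorname{diag}(1,0)$, $E'=\operatorname{diag}(0,1)$ and $t\ne0,1$, let
$$A=\begin{pmatrix}I&E\\E'&I\end{pmatrix},\qquad B=\begin{pmatrix}I&E\\tE&I\end{pmatrix}.$$
The word $(H^{-1})_{12}H_{21}$ has rank $0$ at $H=A$ and rank $1$ at $H=B^{-1}$. Hence $d_1+d_2\le11/3$.

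Every channel matrix between two sets of nodes has the same rank here as in the network $(A,A^{-1})$, which has 4 DoF. So no bound that depends only on those ranks, including the rank bounds of [1, 2], gives less than 4. I do not claim that the constant $2k-1$ is optimal for $k\ge2$.

### Method

The main new step is to show that every integer point of $\mathcal D$ is supported by a generic *square* subnetwork whose ranks match perfectly (Sections 4 and 5). On that subnetwork we make the second hop invert the first.

The inversion uses the alignment ideas of [3, 6] and real interference alignment [7]. The normal form in Section 3 is a special case of the four-subspace classification [8]; we derive what we need. Sun [9] recently applied that classification and the cross-ratio to a different problem, distributed linear computation.

## 2. Outer bounds

We first set up an entropy calculus. It gives a short proof of the known bounds (1)–(4), and then Theorem 2(a).

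### 2.1 Normalized entropy

Consider reliable codes of length $\ell$ achieving $(d_1,d_2)$. Signals in this section are length-$\ell$ sequences. Write $[\xi]$ for the integer part of $\xi$, taken in every real coordinate, and regard messages as integers.

Let $\omega$ consist of the fractional parts of $y_1$ and $y_2$. Its differential entropy is at most $0$. Given the messages, $\omega$ is a translate of the noise modulo $1$, so its conditional differential entropy is at least $-O(\ell)$. Hence $I(W_1,W_2;\omega)=O(\ell)$. Implied constants do not depend on $P$ or $\ell$.

With $\operatorname{Ent}$ denoting Shannon entropy, put
$$\mathsf H(\xi\mid\eta)=\frac{\operatorname{Ent}([\xi]\mid[\eta],\omega)}{\ell\log P},$$
and define $\mathsf H(\xi)$ likewise. We suppress terms that vanish as $\ell\to\infty$ and then $P\to\infty$. Thus
$$\mathsf H(W_1,W_2)=d_1+d_2,\qquad \mathsf H(W_i\mid W_{\bar i})=d_i.$$
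Say that $\eta$ *determines* $\xi$ if $\mathsf H(\xi\mid\eta)=0$. This relation is transitive.

An integer sequence of average power $S$ has entropy at most $\frac\ell2\log(1+S)+O(\ell)$. This gives two facts.

**(E1)** Suppose $\xi(t)=L(t)\eta(t)+\zeta(t)$, with $L(t)$ bounded and $\zeta$ of bounded average power. Then $\eta$ determines $\xi$, because $[\xi]-[L[\eta]]$ has bounded average power.

**(E2)** Suppose $\xi(t)$ is a bounded linear function of $\eta(t)$ and of $r$ further complex scalars of average power $O(P)$. Then $\mathsf H(\xi\mid\eta)\le r$.

The code itself gives a third fact.

**(E3)** $W_i$ determines $x_i$; $A_jx$ determines $v_j$; and $B_iv$ determines $W_i$.

The first claim is clear. For the second, $A_jx$ determines $y_j$ by (E1), and $v_j$ is a function of $([y_j],\omega)$. For the third,
$$\operatorname{Ent}(W_i\mid[B_iv])\le\operatorname{Ent}(W_i\mid y_i')+I(W_i;y_i'\mid[B_iv]).$$
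Fano's inequality handles the first term. The second is $O(\ell)$, since $y_i'-[B_iv]$ is a bounded signal plus Gaussian noise independent of $(W_i,v)$.

### 2.2 The bounds (1)–(4)

Put $\alpha_i=(A_{1i}x_i,A_{2i}x_i)$ and $\beta_j=(B_{1j}v_j,B_{2j}v_j)$. By (E2),
$$\mathsf H(A_jx)\le n_j,\qquad \mathsf H(A_{ji}x_i)\le a_{ji},\qquad \mathsf H(\alpha_i\mid A_{ji}x_i)\le m_i-a_{ji},$$
$$\mathsf H(B_iv)\le q_i,\qquad \mathsf H(B_{ij}v_j)\le b_{ij},\qquad \mathsf H(\beta_j\mid B_{ij}v_j)\le p_j-b_{ij}.$$
Now apply (E1), (E3) and the chain rule.

- Together with $W_{\bar i}$, each of $\alpha_i$, $B_iv$ and $(A_{ji}x_i,B_{i\bar j}v_{\bar j})$ determines $W_i$. This gives (1).
- The pair $(\beta_1,\beta_2)$ determines both messages, and $A_jx$ determines $\beta_j$. This gives (2).
- The pair $(A_jx,B_{\bar i\bar j}v_{\bar j})$ determines, in turn, $v_j$, $B_{\bar i}v$, $W_{\bar i}$ and $A_{ji}x_i$. Adding $\alpha_i$ determines both messages. This gives (3).
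- The pair $(B_{\bar i}v,A_{ji}x_i)$ determines, in turn, $W_{\bar i}$, $A_jx$, $v_j$ and $B_{\bar i\bar j}v_{\bar j}$. Adding $\beta_{\bar j}$ determines both messages. This gives (4).

### 2.3 Proof of Theorem 2(a)

Put $\varepsilon=D-d_1-d_2$, $\tilde A=B^{-1}$ and $\tilde x=Bv$. Then $v=\tilde A\tilde x$.

For a pair $\mathbf u=(U,\tilde U)$ of subspaces of row vectors in $\mathbb C^D$, set $\mathsf H(\mathbf u)=\mathsf H(Ux,\tilde U\tilde x)$. Here each subspace is represented by a fixed basis; by (E1) the choice does not matter. Sums and intersections of pairs are taken componentwise.

The function $\mathsf H$ is submodular on pairs, because
$$\mathsf H(\mathbf u+\mathbf u')-\mathsf H(\mathbf u')=\mathsf H(\mathbf u\mid\mathbf u')\le\mathsf H(\mathbf u\mid\mathbf u\cap\mathbf u')=\mathsf H(\mathbf u)-\mathsf H(\mathbf u\cap\mathbf u').$$
Each of $x$ and $\tilde x$ determines both messages. So (E2) gives $D-\varepsilon\le\mathsf H(\mathbf u)+D-\dim U$, and the same with $\tilde U$. Therefore
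$$\mathsf H(\mathbf u)+\varepsilon\ge\max(\dim U,\dim\tilde U).\tag{6}$$

Let $g$ be either of the two functions
$$\mathsf H(\mathbf u)+\varepsilon-\dim U,\qquad \mathsf H(\mathbf u)+\varepsilon-\dim\tilde U.$$
It is nonnegative by (6), and submodular because dimension is modular. Hence
$$\max\{g(\mathbf u+\mathbf u'),\ g(\mathbf u\cap\mathbf u')\}\le g(\mathbf u)+g(\mathbf u').\tag{7}$$

Let $\mathbf s_i$ be the pair that represents $(x_i,\tilde x_i)$, and let $\mathbf r_j$ be the pair that represents $(A_jx,v_j)$. We claim that
$$g(\mathbf s_i)\le\varepsilon,\qquad g(\mathbf r_j)\le\varepsilon,\qquad g(\mathbf s_i+\mathbf r_j)\le\varepsilon.\tag{8}$$
By (E3), $\tilde x_i$ determines $x_i$ and $A_jx$ determines $v_j$. So $\mathsf H(\mathbf s_i)\le M_i$ and $\mathsf H(\mathbf r_j)\le N_j$, which proves the first two claims. For the third, write $\mathbf s_i+\mathbf r_j=(U,\tilde U)$. Its entropy is $\mathsf H(\tilde x_i,A_jx)$, which is at most each of
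$$\mathsf H(\tilde x_i)+\mathsf H(A_jx\mid x_i)\le M_i+(\dim U-M_i),$$
$$\mathsf H(A_jx)+\mathsf H(\tilde x_i\mid v_j)\le N_j+(\dim\tilde U-N_j).$$
This proves (8).

For an invertible hop $H$, let $\Pi_i$ and $\Pi_j'$ be the coordinate projections onto input block $i$ and output block $j$. Put
$$\Theta_j=H^{-1}\Pi_j'H.\tag{9}$$
A word of length $k$ has the same rank as a product $\pi_0\pi_1\cdots\pi_k$ that alternates between $\Pi_i$ and $\Theta_j$.

Let $\mathbf t_l$, $\mathbf t_l'$ and $\mathbf u_l$ be the pairs of row spaces of $\pi_l$, $I-\pi_l$ and $\pi_0\cdots\pi_l$, evaluated at $H=A$ and $H=\tilde A$. Each $\mathbf t_l$ and $\mathbf t_l'$ is one of $\mathbf s_1,\mathbf s_2,\mathbf r_1,\mathbf r_2$. Since $\pi_l$ is a projection,
$$\mathbf u_l=\mathbf v_l\cap\mathbf t_l,\qquad\text{where }\ \mathbf v_l:=\mathbf u_{l-1}+\mathbf t_l'=\mathbf u_l\oplus\mathbf t_l'.$$
By (8), $g(\mathbf v_1)\le\varepsilon$. By (7) and (8), $g(\mathbf v_{l+1})\le g(\mathbf v_l)+2\varepsilon$. Thus $g(\mathbf v_k)\le(2k-1)\varepsilon$ for both choices of $g$.

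By (6), the dimensions of the two components of $\mathbf v_k$ differ by at most $(2k-1)\varepsilon$. The components of $\mathbf t_k'$ have equal dimension, so that difference is $\operatorname{rank}\phi(A)-\operatorname{rank}\phi(\tilde A)$. ∎

## 3. Invertible hops

A *restriction* of a hop $H$ is a hop of the form $(U_jH_{ji}V_i)$. The nodes can implement it by local linear processing, which changes signal and noise powers by at most constant factors. If all $U_j$ and $V_i$ are invertible, the two hops are *equivalent*, written $\sim$. Direct sums of hops are taken block by block.

Put
$$X(\Lambda)=\begin{pmatrix}I&I\\I&\Lambda\end{pmatrix}.$$
Similar matrices $\Lambda$ give equivalent hops.

**Lemma 3.** Every invertible hop satisfies $H\sim K\oplus X(\Lambda)$, where the eigenvalues of $\Lambda$ are the cross-ratios of $H$. The hop $K$ and the size of $\Lambda$ can be chosen to depend only on the block sizes and the rank profile of $H$.

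*Proof.* Use the projections in (9). The blocks $H_{ji}$ and $(H^{-1})_{ij}$ represent the maps
$$\Theta_j:\operatorname{im}\Pi_i\to\operatorname{im}\Theta_j,\qquad \Pi_i:\operatorname{im}\Theta_j\to\operatorname{im}\Pi_i.$$
Let $C=(\Pi_1-\Theta_1)^2$. Direct expansion shows that $C$ commutes with all four projections, and that
$$\Pi_i\Theta_j\Pi_i=C_{ji}\Pi_i,\qquad \Theta_j\Pi_i\Theta_j=C_{ji}\Theta_j,$$
where $C_{ji}=I-C$ if $i=j$ and $C_{ji}=C$ otherwise.

Split the space into the generalized eigenspaces of $C$ for $0$, for $1$, and for all other eigenvalues. This gives $H\sim K_0\oplus K_1\oplus H_*$. On a summand where $C_{ji}$ is invertible, both $H_{ji}$ and $(H^{-1})_{ij}$ are invertible.

All four blocks of $H_*$ are invertible, so $H_*\sim X(\Lambda)$ with $\Lambda$ invertible. The diagonal blocks of $K_0$ and the off-diagonal blocks of $K_1$ are invertible, so we may take
$$K_0=\begin{pmatrix}I&E\\E'&I\end{pmatrix},\qquad K_1=\begin{pmatrix}J'&I\\I&J\end{pmatrix}.$$
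The matrix $(K_0^{-1})_{11}(K_0)_{11}=(I-EE')^{-1}$ is a restriction of $I-C$ and is unipotent. Hence $EE'$ is nilpotent. Exchanging the two outputs replaces $C$ by $I-C$, so $JJ'$ is nilpotent too.

It follows that $\chi_{K_0}=1$, that $\chi_{K_1}$ is a power of $s$ up to sign, and that $\chi_{X(\Lambda)}=\det(\Lambda-sI)$. This proves the claim about cross-ratios.

Now consider the words in $H_{21}$ and $(H^{-1})_{12}$. On $K_1\oplus H_*$ these two maps are invertible, so they contribute the same amount to the rank of every such word. On $K_0$ they are
$$E'\qquad\text{and}\qquad -E(I-E'E)^{-1}=-(I-EE')^{-1}E.$$
So on $K_0$ the words have the same ranks as the alternating products of $E'$ and $E$, which vanish once they are long enough. The profile and the block sizes therefore determine the sizes of $E,E'$ and the ranks of all their alternating products.

These data determine $(E,E')$ up to changes of basis (see also [10]). Indeed, the nilpotent operator $N=\begin{pmatrix}0&E\\E'&0\end{pmatrix}$ exchanges two summands $V_1$ and $V_2$, so it has a Jordan basis contained in $V_1\cup V_2$. The numbers $\dim N^kV_a-\dim N^{k+1}V_a$ count the chains of length greater than $k$ that end in each summand.

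Thus $K_0$ is determined up to equivalence. The same argument with the outputs exchanged determines $K_1$. Take $K=K_0\oplus K_1$. ∎

### Proof of Theorem 2(b)

Necessity follows from part (a). For sufficiency we use the complex case of Mahler's conjecture, proved by Sprindžuk [11]. Write $\|f\|$ for the largest absolute value of a coefficient of $f$.

> For almost every $\lambda\in\mathbb C$, for every $L\ge1$ and $\delta>0$, only finitely many $f\in\mathbb Z[s]$ of degree at most $L$ satisfy $|f(\lambda)|<\|f\|^{-(L-1)/2-\delta}$.

Let $\mathcal N_0$ consist of the exceptional $\lambda$ and the algebraic numbers. For $\lambda\notin\mathcal N_0$ there is $c(\lambda,L)>0$ such that every nonzero $f\in\mathbb Z[s]$ of degree at most $L$ satisfies
$$|f(\lambda)|\ge c(\lambda,L)\,\|f\|^{-L/2+1/4}.\tag{10}$$

Suppose the profiles agree. By Lemma 3 we may assume
$$A=K\oplus X(\Lambda),\qquad B=K^{-1}\oplus X(\tilde\Lambda)^{-1},$$
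where $\Lambda$ and $\tilde\Lambda$ are upper triangular $h\times h$ matrices with eigenvalues outside $\mathcal N_0$. On the first summand the relays forward what they receive, and every stream arrives without interference. It remains to obtain $h$ DoF per user on the second summand.

For $f=(f_1,\dots,f_h)\in\mathbb Z[s]^h$, put
$$\operatorname{ev}_\Lambda(f)=\sum_r f_r(\Lambda)\mathbf 1_r,$$
where $\mathbf 1_r$ is the $r$th standard basis vector. This map is additive, and $\operatorname{ev}_\Lambda(sf)=\Lambda\operatorname{ev}_\Lambda(f)$. If $r$ is the largest index with $f_r\ne0$, then coordinate $r$ of $\operatorname{ev}_\Lambda(f)$ is $f_r(\Lambda_{rr})$.

Fix $L$ and let $Q$ be a large integer. Consider the points $Q^{L/2}\operatorname{ev}_\Lambda(f)$, where the entries of $f$ have degree at most $L$ and coefficients in $[0,2Q)$. By (10), distinct $f$ give points at distance at least $cQ^{1/4}$, with $c>0$ independent of $Q$. The same holds for $\tilde\Lambda$. The scheme is as follows.

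1. Source $i$ picks $u_i\in\mathbb Z[s]^h$ with degrees less than $L$ and coefficients in $[0,Q)$. It sends $Q^{L/2}\operatorname{ev}_\Lambda(u_i)$.
2. The relays receive noisy versions of $Q^{L/2}\operatorname{ev}_\Lambda(u_1+u_2)$ and $Q^{L/2}\operatorname{ev}_\Lambda(u_1+su_2)$. Each estimates its polynomial vector $f$ by minimum distance and sends $Q^{L/2}\operatorname{ev}_{\tilde\Lambda}(f)$.
3. If both estimates are correct, the hop $X(\tilde\Lambda)^{-1}$ delivers $Q^{L/2}\operatorname{ev}_{\tilde\Lambda}(u_i)$ plus noise to destination $i$, which estimates $u_i$ by minimum distance.

All error probabilities tend to $0$ as $Q\to\infty$. All powers are $O(Q^{L+2})$, so we may take $Q$ of order $P^{1/(L+2)}$.

With independent uniform inputs, each user sees a memoryless channel. By Fano's inequality its mutual information is $(1-o(1))hL\log Q$. Random outer codes therefore give each user $hL/(L+2)$ DoF. Let $L\to\infty$. ∎

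## 4. Generic hops

The *type* of a hop is $\tau=(\mu,\nu,r)$. It lists the input sizes $\mu_i$, the output sizes $\nu_j$ and the block ranks $0\le r_{ji}\le\min(\mu_i,\nu_j)$. A type is *reduced* if
$$\mu_i\le r_{1i}+r_{2i}\quad\text{and}\quad\nu_j\le r_{j1}+r_{j2}\qquad\text{for all }i,j.$$

A *conull* set is one whose complement is null. We may take all given null and conull sets to be Borel. The sets to which we apply Fubini's theorem are then projections of Borel sets, so they are Lebesgue measurable.

**Lemma 4.** Let $\tau$ be reduced, with $\mu_1+\mu_2=\nu_1+\nu_2$, and let $\mathcal N\subset\mathbb C$ be null. Almost every hop of type $\tau$ is invertible, has a rank profile that depends only on $\tau$, and has distinct cross-ratios, none of which lies in $\mathcal N$.

*Proof.* Write $H_{ji}=F_{ji}G_{ji}$ with inner dimension $r_{ji}$. A polynomial in the factors that is not identically zero is nonzero almost everywhere.

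*Invertibility.* The four reducedness inequalities say exactly that there is an integer $t$ with
$$\max(\mu_1-r_{21},\ \nu_1-r_{12})\le t\le\min(r_{11},\ r_{22}+\nu_1-\mu_2).$$
The array
$$\begin{pmatrix}t&\nu_1-t\\ \mu_1-t&\mu_2-\nu_1+t\end{pmatrix}$$
has row sums $\nu_j$, column sums $\mu_i$, and $(j,i)$ entry between $0$ and $r_{ji}$. A permutation matrix with these numbers of ones in its blocks has the form $(F_{ji}G_{ji})$. So $\det H$ is not identically zero.

*Profile.* Each word is a matrix of rational functions of the factors, so it has its maximal rank almost everywhere. There are countably many words.

*Distinctness.* Let $s^u$ and $s^{u+h}$ be the lowest and highest powers in $\chi_H$ whose coefficients are not identically zero. Take an invertible $H$ of type $\tau$ for which both coefficients are nonzero. In Lemma 3, its matrix $\Lambda$ has size $h$. Replacing $\Lambda$ by a diagonal matrix with distinct nonzero entries preserves the type. So the discriminant of $s^{-u}\chi_H(s)$ is not identically zero. (For $h\le1$ there is nothing to prove.)

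*Avoiding $\mathcal N$.* Multiplying $H_{21}$ by $\gamma\ne0$ preserves the type and divides the roots of $\chi_H$ by $\gamma$. For each invertible $H$, almost every $\gamma$ moves all nonzero roots outside $\mathcal N$. By Fubini's theorem, one fixed $\gamma$ does this for almost every $H$. Scaling by this $\gamma$ is a diffeomorphism of the manifold of hops of type $\tau$, so it preserves conull sets. ∎

Write $\tau\succeq\tau'$ if, for every conull set $\mathcal G$ of hops of type $\tau'$, almost every hop of type $\tau$ has a restriction in $\mathcal G$. This relation is transitive.

**Lemma 5.** Let $\tau=(\mu,\nu,r)$ be any type and let $\tau'=(\mu',\nu',r')$ be reduced. Suppose that, for all $i,j$,
$$\mu_i'\le\mu_i,\qquad \nu_j'\le\nu_j,\qquad r_{ji}'\le r_{ji},\qquad \mu_i'+\nu_j'-r_{ji}'\le\mu_i+\nu_j-r_{ji}.$$
Then $\tau\succeq\tau'$.

*Proof.* **Step 1: restricting the inputs.** We show that $(\mu,\nu,r)\succeq(\mu',\nu,\rho)$ whenever the latter is a type with
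$$\rho_{ji}\le r_{ji},\qquad \mu_i'-\rho_{ji}\le\mu_i-r_{ji},\qquad \mu_i'\le\rho_{1i}+\rho_{2i}.\tag{11}$$

Fix $i$ and omit it from the notation. Let $G_j:\mathbb C^{\mu}\to\mathbb C^{r_j}$ and $G_j':\mathbb C^{\mu'}\to\mathbb C^{\rho_j}$ be in *general position*. By this we mean that all four maps are surjective and both stacked pairs have maximal rank. We construct a map $V:\mathbb C^{\mu'}\to\mathbb C^\mu$ with
$$\ker(G_jV)=\ker G_j'\qquad(j=1,2).\tag{12}$$

Choose a basis of $\mathbb C^\mu$ that contains bases of $\ker G_1$ and $\ker G_2$. Call a basis vector *$j$-private* if only $G_j$ is nonzero on it, and *common* if both maps are nonzero on it. There are $k_j=\min(\mu-r_{\bar j},r_j)$ $j$-private vectors and $c$ common vectors, with $k_j+c=r_j$.

Do the same in $\mathbb C^{\mu'}$. Since $\mu'\le\rho_1+\rho_2$, every basis vector there is private or common. The counts satisfy $k_j'=\mu'-\rho_{\bar j}$ and $k_j'+c'=\rho_j$. By (11),
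$$k_j'\le k_j,\qquad c'-c\le k_j-k_j'.$$

Let $V$ send the $j$-private vectors to distinct $j$-private vectors, and $\min(c,c')$ of the common vectors to distinct common vectors. Send each remaining common vector to the sum of an unused $1$-private vector and an unused $2$-private vector. The two inequalities show that enough vectors are available. Then $G_jV$ kills the $\bar j$-private vectors and is injective on the span of the others. This proves (12).

Restoring the index $i$, we obtain $G_{ji}V_i=\Gamma_{ji}G_{ji}'$ with each $\Gamma_{ji}$ injective.

Let $\mathcal G$ be a conull set of hops of type $(\mu',\nu,\rho)$. By Fubini's theorem, fix $G'$ in general position such that $(F_{ji}'G_{ji}')\in\mathcal G$ for almost every $F'$. For any $G$ in general position, the hop $(F_{ji}G_{ji})$ restricts to $(F_{ji}\Gamma_{ji}G_{ji}')$. The linear map $(F_{ji})\mapsto(F_{ji}\Gamma_{ji})$ is surjective, so this restriction lies in $\mathcal G$ for almost every $F$. A second use of Fubini's theorem completes Step 1.

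**Step 2: restricting both sides.** Put
$$\rho_{ji}=\max(r_{ji}',\ r_{ji}-\mu_i+\mu_i').$$
Then $\rho_{ji}\le\min(r_{ji},\mu_i')$ and (11) holds, so $\tau\succeq(\mu',\nu,\rho)$. The hypotheses also give
$$r_{ji}'\le\rho_{ji},\qquad \nu_j'-r_{ji}'\le\nu_j-\rho_{ji},\qquad \nu_j'\le r_{j1}'+r_{j2}'.$$
Step 1, applied to the transposed hops, gives $(\mu',\nu,\rho)\succeq\tau'$. ∎

## 5. Finding a matched square subnetwork

**Lemma 6.** Let $d=(d_1,d_2)\in\mathcal D$ be an integer point, and put $D=d_1+d_2$. There are reduced types $\tau_A=(d,e,a')$ and $\tau_B=(e,d,b')$, with $e_1+e_2=D$, such that:

1. $(M,N,a)\succeq\tau_A$ and $(N',M',b)\succeq\tau_B$.
2. Inversion is a diffeomorphism from the invertible hops of type $\tau_A$ onto the invertible hops of type $\tau_B$.

*Proof.* Put
$$\hat a_{ji}=\min(a_{ji},d_i),\qquad \hat b_{ij}=\min(b_{ij},d_i),\qquad f_{ji}=\min(\hat a_{ji},\hat b_{ij}).$$
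By (1) and the definitions of $m_i$ and $q_i$,
$$f_{1i}+f_{2i}\ge d_i.\tag{13}$$

**Step 1: the relay dimensions.** Let $c_j=\min(n_j,\ p_j,\ f_{j1}+f_{j2})$. We claim that $c_1+c_2\ge D$. In view of (2) and (13), it suffices to show that, for each $j$,
$$\min(n_j,p_j)+f_{\bar j1}+f_{\bar j2}\ge D.\tag{14}$$
There are three cases.

- Suppose $f_{\bar ji}=d_i$ for some $i$. Then (14) follows from $\min(n_j,p_j)\ge f_{j\bar i}$ and (13).
- Suppose $f_{\bar j1}+f_{\bar j2}$ equals $a_{\bar j1}+a_{\bar j2}$ or $b_{1\bar j}+b_{2\bar j}$. Then it is at least $\min(n_{\bar j},p_{\bar j})$, and (2) applies.
- Otherwise $f_{\bar j1}+f_{\bar j2}=a_{\bar ji}+b_{\bar i\bar j}$ for some $i$. Then (3) for $(i,j)$ and (4) for $(i,\bar j)$ give
$$n_j+a_{\bar ji}+b_{\bar i\bar j}\ge n_j+(m_i-a_{ji})+b_{\bar i\bar j}\ge D,$$
$$p_j+a_{\bar ji}+b_{\bar i\bar j}\ge p_j+a_{\bar ji}+(q_{\bar i}-b_{\bar ij})\ge D.$$

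This proves the claim. Choose integers $e_1,e_2$ with
$$0\le e_j\le\min(n_j,\ p_j,\ f_{j1}+f_{j2}),\qquad e_1+e_2=D.\tag{15}$$

**Step 2: the nullities.** Define
$$\begin{aligned}w_{ji}&=\max(d_i-\hat a_{\bar ji},\ e_j-\hat b_{\bar ij})\\&=\max(0,\ d_i+e_j-D,\ d_i-a_{\bar ji},\ e_j-b_{\bar ij}).\end{aligned}\tag{16}$$
We claim that
$$w_{j1}+w_{j2}\le e_j,\qquad w_{1i}+w_{2i}\le d_i.\tag{17}$$
The first sum has one of the forms
$$D-\hat a_{\bar j1}-\hat a_{\bar j2},\qquad 2e_j-\hat b_{1j}-\hat b_{2j},\qquad e_j+d_i-\hat a_{\bar ji}-\hat b_{ij}.$$
The first two are at most $e_j$ by (15), and the third by (13). The second sum has one of the forms
$$2d_i-\hat a_{1i}-\hat a_{2i},\qquad D-\hat b_{\bar i1}-\hat b_{\bar i2},\qquad d_i+e_j-\hat a_{ji}-\hat b_{\bar ij}.$$
The first two are at most $d_i$ by (13), and the third by (15). This proves (17).

**Step 3: the types.** Set
$$a_{\bar ji}'=d_i-w_{ji},\qquad b_{\bar ij}'=e_j-w_{ji}.$$
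By (16) and (17),
$$0\le a_{\bar ji}'\le\min(d_i,e_{\bar j},a_{\bar ji}),\qquad 0\le b_{\bar ij}'\le\min(e_j,d_{\bar i},b_{\bar ij}).$$
So $\tau_A$ and $\tau_B$ are types. For each of them, the four reducedness inequalities are exactly (17).

Block $(\bar j,i)$ of $\tau_A$ and block $(\bar i,j)$ of $\tau_B$ both have nullity $w_{ji}$. Statement 2 therefore follows from (5).

For statement 1 we apply Lemma 5. Its first three hypotheses hold by (1), (15) and the last display. For the fourth, (16) gives
$$d_i+e_{\bar j}-a_{\bar ji}'=\max(e_{\bar j},\ d_i,\ d_i+e_{\bar j}-a_{\bar ji},\ D-b_{\bar ij})\le m_i+n_{\bar j}-a_{\bar ji},$$
$$e_j+d_{\bar i}-b_{\bar ij}'=\max(d_{\bar i},\ e_j,\ e_j+d_{\bar i}-b_{\bar ij},\ D-a_{\bar ji})\le p_j+q_{\bar i}-b_{\bar ij}.$$
In each line, the first three terms are bounded using (1), (15), $a_{\bar ji}\le\min(m_i,n_{\bar j})$ and $b_{\bar ij}\le\min(p_j,q_{\bar i})$. The last terms are bounded by (3) and (4) for $(i,\bar j)$. Effective antenna numbers are at most the actual ones, so Lemma 5 applies. ∎

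## 6. Proof of Theorem 1

Section 2.2 shows that the DoF region lies in $\mathcal D$. The polygon $\mathcal D$ is defined by integer bounds on $d_1$, $d_2$ and $d_1+d_2$, so its vertices are integer points. By time sharing, it suffices to achieve each integer point $d\in\mathcal D$.

Fix such a point and take the types from Lemma 6. For a null set $\mathcal N\subset\mathbb C$, let $\mathcal G(\mathcal N)$ be the conull set of hops of type $\tau_A$ given by Lemma 4. Their inverses form a conull set of hops of type $\tau_B$. Lemma 6 therefore gives the following.

> $(*)$ Almost every $A$ has a restriction $H\in\mathcal G(\mathcal N)$. Almost every $B$ has a restriction $\tilde H^{-1}$ with $\tilde H\in\mathcal G(\mathcal N)$.

**Part (a).** Take $\mathcal N=\mathcal N_0$. The restricted network $(H,\tilde H^{-1})$ is square, with $d_i$ antennas at source $i$ and at destination $i$. The hops $H$ and $\tilde H$ have the same profile, and their cross-ratios avoid $\mathcal N_0$. The scheme of Theorem 2(b) achieves $(d_1,d_2)$.

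**A linear scheme over $T$ slots.** Consider $T$ channel matrices for each hop. Apply $(*)$ one slot at a time, taking $\mathcal N$ to be the finite set of cross-ratios already used. By Fubini's theorem, for almost every choice of the channels, the restrictions $H(1),\dots,H(T)$ can be chosen with all their cross-ratios distinct. The same holds for $\tilde H(1),\dots,\tilde H(T)$.

By Lemma 3,
$$\bigoplus_t H(t)\sim K\oplus X(\Lambda),\qquad \bigoplus_t\tilde H(t)\sim K\oplus X(\tilde\Lambda),$$
with the same $K$ on both sides. The matrices $\Lambda$ and $\tilde\Lambda$ have equal size, and each has distinct eigenvalues. So we may take both to be companion matrices, which agree except in the last column.

If these matrices are nonempty, source 2 sets the input for that last column to zero. On all remaining inputs, $K\oplus X(\Lambda)$ and $K\oplus X(\tilde\Lambda)$ agree. When the relays forward what they receive, the second hop thus inverts the first. This delivers $Td_1$ and at least $\max(Td_2-1,0)$ symbols without interference.

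**Part (c).** This is the case $T=1$.

**Part (b).** Divide time into blocks of $T$ slots. Pair each first-hop block with the next second-hop block. Call a pair *$\kappa$-good* if the linear scheme exists with all processing matrices of norm at most $\kappa$. The probability $\theta_\kappa$ of this event tends to $1$ as $\kappa\to\infty$.

By the strong law of large numbers, applied separately to the odd and even pairs, the fraction of good pairs converges almost surely to $\theta_\kappa$. Use only the good pairs. Symbols of power proportional to $P$ then satisfy all power constraints. They arrive without interference, in Gaussian noise of uniformly bounded covariance that is independent across pairs.

Point-to-point Gaussian codes therefore achieve the DoF pair
$$\theta_\kappa\big(d_1,\ \max(d_2-1/T,0)\big).$$
Let $\kappa\to\infty$ and then $T\to\infty$, both along the integers. ∎
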